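\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uh}{{\upharpoonright}}

\title[Conservation for the Tree Pigeonhole Principle]
{A Short Proof of $\Pi^0_3$-Conservation for the Pigeonhole Principle
for Trees and Ramsey's Theorem for Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

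\begin{abstract}
Let $\TT^1$ denote the pigeonhole principle for the full binary tree, and
$\RT^2_2$ Ramsey's theorem for pairs and two colors. Chong, Wang and Yang
showed that $\WKL+\RT^2_2+\TT^1$ is $\Pi^0_3$-conservative over $\RCA$. We give
a short proof in which both coloring principles are handled by one elementary
lemma on products of finite sets. The conservation theorem of Patey and
Yokoyama for $\RT^2_2$ is not assumed, and is reproved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

Let $\RCA$ be the usual base system of reverse mathematics, with
$\Delta^0_1$-comprehension and $\Sigma^0_1$-induction, and let $\WKL$ be its
extension by weak K\"onig's lemma (see Simpson \cite{Sim}). One measure of the
strength of a combinatorial principle is the class of arithmetical sentences
for which it is conservative over $\RCA$. The principle $\RT^2_2$ provides an
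infinite homogeneous set for each two-coloring of pairs of numbers. It implies
the bounding scheme $B\Sigma^0_2$ (Hirst \cite{Hirst}), and so is not
$\Pi^0_4$-conservative over $\RCA$. Patey and Yokoyama \cite{PY} proved that
$\WKL+\RT^2_2$ is nevertheless $\Pi^0_3$-conservative. Ko{\l}odziejczyk and
Yokoyama \cite{KoYo} simplified the proof by means of explicit bounds for the
$\alpha$-large sets of Ketonen and Solovay \cite{KS}, and nearly optimal bounds
were found by Le Hou\'erou and Patey \cite{LPpart}.

The principle $\TT^1$ of Chubb, Hirst and McNicholl \cite{CHM} says that
whenever the finite binary strings are partitioned into finitely many classes,
some class contains an order-isomorphic copy of the whole tree. Over $\RCA$, it
does not follow from $B\Sigma^0_2$ (Corduan, Groszek and Mileti \cite{CGM}),
and it is strictly weaker than $\Sigma^0_2$-induction (Chong, Li, Wang and Yang
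\cite{CLWY}). Chong, Wang and Yang \cite{CWY} showed that
$\WKL+\RT^2_2+\TT^1$ is $\Pi^0_3$-conservative over $\RCA$. Their proof builds
two hierarchies of finite sets, the persistent and the superpersistent ones,
using Ku\v{c}era--G\'acs coding and density estimates. It relies on \cite{KoYo}
for $\RT^2_2$.

Stronger results have since been obtained. Le Hou\'erou and Patey proved
$\Pi^0_4$-conservation over $\RCA+B\Sigma^0_2$ for the Ordered Variable Word
theorem \cite{LPovw}, which implies $\TT^1$, and then for a Carlson--Simpson
lemma \cite{LPcsl}, which covers $\TT^1$ and $\RT^2_2$ together. These proofs
use the Graham--Rothschild theorem with primitive recursive bounds. By a
forcing argument based on the Hales--Jewett theorem, Patey \cite{Patey} proved
that $\TT^1$ is even $\Pi^1_1$-conservative over $\RCA+B\Sigma^0_2$. The same
result for $\RT^2_2$ is due to Hwang, whose work we know only from its citation
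in \cite{Patey}.

In this paper we give a short proof of the theorem of Chong, Wang and Yang
(Theorem \ref{thm:conservation}). Beyond the basic properties of $\RCA$, it
uses only the two classical facts stated at the end of this section. There are
two sources of simplification.

The first is to color pairs consisting of a branch and a level, instead of
nodes. In \cite{CWY} and \cite{LPovw}, one partition theorem is proved for the
leaves of a finite tree and is then interleaved with a second construction for
its nodes. The statement for branches and levels (Theorem \ref{thm:rectangle})
covers both kinds of coloring and is strong enough to serve as its own
induction hypothesis. Its proof needs only the finite pigeonhole principle.

The second is to measure the largeness of a set inside an interval. The number
of blocks that the set must contain is given by the left endpoint of the
interval, rather than by the least element of the set. This number is thus
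known before any color is chosen, and there is no distinguished element whose
color has to match that of the blocks. As a result, colorings of pairs can be
treated by a direct induction (Theorem \ref{thm:pairs}), without the
decomposition into the Erd\H{o}s--Moser and ascending-descending sequence
principles used in \cite{PY,KoYo}. The resulting bound is exponential, whereas
those of \cite{KoYo,LPpart} are linear, but this does not matter for
conservation.

The other ideas come from earlier work. Our largeness notion is a variant of
$\omega^n$-largeness \cite{KS}. Lemma \ref{lem:product} is the standard
argument for the product Ramsey theorem (see \cite{GRS}). Homogenizing a
sequence of blocks and then selecting blocks of equal color is the plan of
\cite{CWY} and of \cite{LPovw}; the latter, which uses product colorings and
works from the last block down, is the closest predecessor of our argument for
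trees. Making the color of a pair depend only on the two blocks it meets is the
grouping method of \cite{PY,KoYo}, and the induction on $p+q$ in Theorem
\ref{thm:pairs} goes back to Erd\H{o}s and Szekeres \cite{ES}. The finite
combinatorics occupies Section \ref{s:largeness}. In Section
\ref{s:conservation} it is turned into a conservation theorem by the method of
Kirby and Paris \cite{KP}, following \cite{PY,KoYo,CWY}.

We now fix notation. A number $k$ is identified with $\{0,\dots,k-1\}$, and a
\emph{$k$-coloring} is a function into $k$. We write $\Pow(X)$ for the power
set of a finite set $X$, and $[X]^2$ for the set of pairs $(x,y)$ from $X$ with
$x<y$. An \emph{interval} is a set $[a,b)=\{x: a\le x<b\}$ with $1\le a<b$.
Branches are represented by finite sets: $E\uh s$ is the binary string of
length $s$ whose $x$-th bit is $1$ exactly when $x\in E$. Thus distinct
branches $E$ and $E'$ first differ at position $\min(E\triangle E')$. The set
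of standard natural numbers is denoted $\omega$.

\begin{fact}[\cite{ES}; provable in $\RCA$]\label{fac:ramsey}
If $|X|\ge 4^a$, then every $2$-coloring of $[X]^2$ has a homogeneous set of
size $a$.
\end{fact}

Let $M\models I\Sigma_1$. A set is \emph{$M$-finite} if it is coded by an
element of $M$. A \emph{cut} is a nonempty proper initial segment $I$ of $M$
with no largest element. It is \emph{semi-regular} if $D\cap I$ is bounded in
$I$ for every $M$-finite $D$ with $|D|\in I$. Let
$\Cod(M/I)=\{D\cap I: D\text{ is $M$-finite}\}$.

\begin{fact}[{\cite{KP}; see \cite[\S IX.3]{Sim}}]\label{fac:cut}
If $I$ is a semi-regular cut of $M\models I\Sigma_1$, then $I$ is closed under
the primitive recursive functions and $(I,\Cod(M/I))\models\WKL$.
\end{fact}

\section{Largeness in an interval and two combinatorial theorems}
\label{s:largeness}

The purpose of this section is to prove Theorems \ref{thm:rectangle} and
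\ref{thm:pairs}, the finite counterparts of $\TT^1$ and $\RT^2_2$. We work in
$\RCA$. Let
\[
  g(x)=2^{16^x}.
\]
This function is increasing, and $g(x)\ge 4^x\ge x^2$.

\begin{definition}\label{def:large}
An \emph{$\ell$-stack} is a sequence of $\ell$ intervals $J_i=[a_i,b_i)$,
$1\le i\le\ell$, such that $a_i\ge g(b_{i-1})$ for all $i$, where $b_0=\ell$.
It is a stack \emph{in} $J$ if each $J_i$ is contained in $J$. For a set $X$
and an interval $J=[a,b)$, we say that
\begin{enumerate}
\item[(i)] $X$ is \emph{$0$-large in $J$} if $X\cap J\ne\emptyset$;
\item[(ii)] $X$ is \emph{$(n+1)$-large in $J$} if $X$ is $n$-large in every
term of some $a$-stack in $J$.
\end{enumerate}
\end{definition}

The subintervals of $J$ in which $X$ is $(n+1)$-large are found by a bounded
search from those in which it is $n$-large. So largeness is a primitive
recursive property of $n$, $J$ and $X\cap J$, and it is preserved when $X$ is
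enlarged.

\begin{proposition}\label{prop:large}
Let $J=[a,b)$.
\begin{enumerate}
\item[(i)] If $X$ is $n$-large in at least $a$ terms of an $\ell$-stack in $J$,
then $X$ is $(n+1)$-large in $J$.
\item[(ii)] If $X$ is $n$-large in $J$, then $X$ is $m$-large in $J'$ for all
$m\le n$ and all intervals $J'\supseteq J$.
\item[(iii)] If $X$ is $(n+2)$-large in $J$, then for some $\ell\ge g(a)$, $X$
is $n$-large in every term of an $\ell$-stack in $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). Since $g$ is increasing and $a\le\ell=b_0<b_1<\dots<b_\ell$, any $a$ terms
of an $\ell$-stack form an $a$-stack.

(ii). Let $m=n$. The claim is clear for $n=0$, and follows from (i) for $n>0$
because $\min J'\le a$. Applying this case to a term of a witnessing stack, we
see that a set which is $(m+1)$-large in an interval is also $m$-large in it.
The general case follows.

(iii). The set $X$ is $(n+1)$-large in the first term $[\ell,b')$ of an
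$a$-stack in $J$, and $\ell\ge g(a)$. Apply the definition to $[\ell,b')$.
\end{proof}

\begin{definition}\label{def:split}
A nonempty family $T$ of finite sets \emph{splits along} a set $S$ if for all
$E\in T$ and $s\in S$ there is an $E'\in T\setminus\{E\}$ such that $s$ is the
largest element of $S$ not exceeding $\min(E\triangle E')$.
\end{definition}

In this situation, if $s<t\in S$, then $E\uh t$ and $E'\uh t$ are incompatible
extensions of $E\uh s$. Splitting plays the role of quasistrongness in
\cite{CWY}. We can now state the two theorems.

\begin{theorem}\label{thm:rectangle}
Suppose that $X\subseteq J=[a,b)$ is $(2n+1)$-large in $J$, and let
$C:\Pow(J)\times X\to a$. Then there exist $T\subseteq\Pow(J)$ and
$S\subseteq X$ such that $S$ is $n$-large in $J$, $T$ splits along $S$, and $C$
is constant on $T\times S$.
\end{theorem}

\begin{theorem}\label{thm:pairs}
Suppose that $X\subseteq J=[a,b)$ is $3^{p+q}$-large in $J$, and let
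$f:[X]^2\to 2$. Then some $H\subseteq X$ is either homogeneous with color $0$
and $p$-large in $J$, or homogeneous with color $1$ and $q$-large in $J$.
\end{theorem}

In both statements the objects sought range over finite sets computable from
the data. The statements are therefore $\Pi^0_1$, and may be proved by
induction in $\RCA$. Both induction steps use the following lemma.

\begin{lemma}\label{lem:product}
Let $J_i=[a_i,b_i)$, $1\le i\le\ell$, be an $\ell$-stack. Suppose that for each
$i$,
\begin{enumerate}
\item[(a)] $P_i$ is a set with at most $4^{|J_i|}$ elements;
\item[(b)] $\F_i$ is a family of nonempty subsets of $P_i$, and every
$a_i$-coloring of $P_i$ is constant on some member of $\F_i$.
\end{enumerate}
Then every coloring $\Phi$ of $P_1\times\dots\times P_\ell$ with at most
$2^{\ell^2}$ colors is constant on $Q_1\times\dots\times Q_\ell$ for some
$Q_1\in\F_1,\dots,Q_\ell\in\F_\ell$.
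\end{lemma}

\begin{proof}
We define $\Phi_i:P_1\times\dots\times P_i\to 2^{\ell^2}$ for
$i=\ell,\dots,0$, starting with $\Phi_\ell=\Phi$. The empty product is a
one-point set.

Given $\Phi_i$ with $i\ge1$, color each $x\in P_i$ by the function
$\Phi_i(\,\cdot\,,x)$ on $P_1\times\dots\times P_{i-1}$. Let
$u=b_{i-1}\ge\ell$. As $J_1,\dots,J_{i-1}$ are disjoint and lie below $u$, this
product has at most $4^u$ points. So the number of colors is at most
\[
  \bigl(2^{\ell^2}\bigr)^{4^u}\le 2^{u^2 4^u}\le g(u)\le a_i.
\]
By (b), the function $\Phi_i(\,\cdot\,,x)$ is the same for all $x$ in some
$Q_i\in\F_i$. Let $\Phi_{i-1}$ be this function.

If $x_i\in Q_i$ for all $i$, then
$\Phi_\ell(x_1,\dots,x_\ell)=\Phi_{\ell-1}(x_1,\dots,x_{\ell-1})=\dots
=\Phi_1(x_1)$, and this is the unique value of $\Phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rectangle}]
We use induction on $n$. If $n=0$, then $X$ is $1$-large in $J$, so $|X|\ge a$.
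Let $s=\min X$. Since $2^a>a$, there are distinct $E,E'\subseteq X$ with
$C(E,s)=C(E',s)$. Take $T=\{E,E'\}$ and $S=\{s\}$.

Assume the theorem for $n$, and let $X$ be $(2n+3)$-large in $J$. By
Proposition \ref{prop:large}(iii), $X$ is $(2n+1)$-large in every term of an
$\ell$-stack $J_1,\dots,J_\ell$ in $J$, where $\ell\ge a^2$. Let
$P_i=\Pow(J_i)\times(X\cap J_i)$, and define
\[
  \Phi\bigl((E_1,s_1),\dots,(E_\ell,s_\ell)\bigr)
  =\bigl(C(E_1\cup\dots\cup E_\ell,\,s_i):1\le i\le\ell\bigr).
\]
Then $|P_i|\le 4^{|J_i|}$, and $\Phi$ has at most $a^\ell\le 2^{\ell^2}$
values. Let $\F_i$ consist of the sets $T'\times S'\subseteq P_i$ such that
$S'$ is $n$-large in $J_i$ and $T'$ splits along $S'$. Condition (b) of Lemma
\ref{lem:product} is exactly the induction hypothesis for $J_i$. Hence there
are $T_i\times S_i\in\F_i$ such that $\Phi$ has a constant value
$(c_1,\dots,c_\ell)$ on their product.

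Since $\ell\ge a^2$, there are a color $c$ and a set $L$ of $a$ indices with
$c_i=c$ for all $i\in L$. Let
\[
  T=\{E_1\cup\dots\cup E_\ell: E_1\in T_1,\dots,E_\ell\in T_\ell\},
  \qquad S=\bigcup_{i\in L}S_i.
\]
By Proposition \ref{prop:large}(i), $S$ is $(n+1)$-large in $J$. Now let
$E=E_1\cup\dots\cup E_\ell\in T$ and $s\in S_i$, where $i\in L$. Evaluating
$\Phi$ with $s_i=s$ and arbitrary $s_j\in S_j$ for $j\ne i$ gives
$C(E,s)=c_i=c$. To check splitting, take $E_i'\in T_i\setminus\{E_i\}$ such
that $s$ is the largest element of $S_i$ not exceeding
$d=\min(E_i\triangle E_i')$. Replacing $E_i$ by $E_i'$ in $E$ gives an
$E'\in T$ with $\min(E\triangle E')=d$. As $s,d\in J_i$ and $S\cap J_i=S_i$,
the largest element of $S$ not exceeding $d$ is again $s$.
\end{proof}

A coloring $C$ which ignores its first argument gives the following.

\begin{corollary}\label{cor:pigeonhole}
If $X\subseteq J=[a,b)$ is $(2n+1)$-large in $J$, then every $a$-coloring of
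$X$ is constant on a subset which is $n$-large in $J$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
We use induction on $p+q$. If $p=0$ or $q=0$, any one-element subset of $X$
will do. Otherwise let $r=3^{p+q-1}\ge3$, so that $3^{p+q}\ge 2r+3$. By
Proposition \ref{prop:large}(ii) and (iii), $X$ is $(2r+1)$-large in every term
of an $\ell$-stack $J_1,\dots,J_\ell$ in $J$, where $\ell\ge4^a$. Let
$P_i=X\cap J_i$, let $\F_i$ consist of the subsets of $P_i$ which are $r$-large
in $J_i$, and define
\[
  \Phi(x_1,\dots,x_\ell)=\bigl(f(x_i,x_j):1\le i<j\le\ell\bigr).
\]
By Corollary \ref{cor:pigeonhole}, Lemma \ref{lem:product} applies. It yields
$Q_i\in\F_i$ such that $f$ has a constant value $c_{ij}$ on $Q_i\times Q_j$
whenever $i<j$. By Fact \ref{fac:ramsey}, there are a color $c$ and a set $L$
of $a$ indices with $c_{ij}=c$ for all $(i,j)\in[L]^2$. By symmetry, we may
assume that $c=0$.

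For each $i\in L$, the induction hypothesis for $(p-1,q)$, applied to $Q_i$ in
$J_i$, gives a set $H_i\subseteq Q_i$. If some $H_i$ is homogeneous with color
$1$ and $q$-large in $J_i$, then it is $q$-large in $J$ by Proposition
\ref{prop:large}(ii), and we are done. Otherwise each $H_i$ is homogeneous with
color $0$ and $(p-1)$-large in $J_i$. Then $\bigcup_{i\in L}H_i$ is homogeneous
with color $0$, and it is $p$-large in $J$ by Proposition \ref{prop:large}(i).
\end{proof}

\section{$\Pi^0_3$-Conservation}\label{s:conservation}

We now deduce the conservation theorem, in the form which allows a set
parameter.

\begin{theorem}[Chong, Wang and Yang \cite{CWY}]\label{thm:conservation}
Let $R$ be a $\Sigma^0_0$-formula. If $\WKL+\RT^2_2+\TT^1$ proves the sentence
$\forall Z\,\forall x\,\exists y\,\forall z\,R(Z,x,y,z)$, then so does $\RCA$.
\end{theorem}

\begin{proof}
Assume that the sentence is not provable in $\RCA$. By compactness, there are a
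countable $\M=(M,\mathcal S)\models\RCA$ with $M$ nonstandard, an
$A\in\mathcal S$ and an $e\in M$ such that
$\M\models\forall y\,\exists z\,\neg R(A,e,y,z)$. We shall find a cut which
gives a model of $\WKL+\RT^2_2+\TT^1$ where the sentence still fails. By
$\Sigma^0_1$-bounding and primitive recursion, there is an unbounded
$B\in\mathcal S$ such that
\begin{equation}\label{eq:B}
  \M\models\forall y<w\;\exists z<w'\;\neg R(A,e,y,z)
  \qquad\text{for all }(w,w')\in[B]^2.
\end{equation}

For each $n\in\omega$, the following holds in $\M$: for every $a\ge1$ there is
a $b$ such that $B$ is $n$-large in $[a,b)$. For $n=0$ this says that $B$ is
unbounded. Given the statement for $n$, put $b_0=a$ and use
$\Sigma^0_1$-induction to obtain $b_1,\dots,b_a$ such that $B$ is $n$-large in
each $[g(b_{i-1}),b_i)$. Then $B$ is $(n+1)$-large in $[a,b_a)$.

Call an $M$-finite subset of an interval $K$ \emph{huge in $K$} if it is
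$n$-large in $K$ for some nonstandard $n$. Let $u_0=e+2$. The
$\Sigma^0_1$-formula ``$B$ is $n$-large in $[u_0,v)$ for some $v$'' holds for
all $n\in\omega$, and hence, by $\Sigma^0_1$-induction, for some nonstandard
$n$. So there is an interval $K_0=[u_0,v_0)$ in which $X_0=B\cap K_0$ is huge.

\medskip\noindent\emph{Construction.}
Let $((f_j,C_j,D_j):j\in\omega)$ list all triples of $M$-finite objects
$f:[K_0]^2\to2$, $C:2^{<v_0}\to M$ and $D\subseteq M$, with each triple listed
infinitely often. Suppose that $X_j$ is huge in $K_j=[u_j,v_j)\subseteq K_0$.
For every nonstandard $n$ there is a nonstandard $m$ with
$2m+1\le3^{2m}\le n$. So the theorems of Section \ref{s:largeness}, applied in
$\M$, allow the following steps.
\begin{enumerate}
\item By Theorem \ref{thm:pairs}, choose an $f_j$-homogeneous
$Y_j\subseteq X_j$ which is huge in $K_j$.

\item If all values of $C_j$ are less than $u_j$, apply Theorem
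\ref{thm:rectangle} to the coloring $(E,s)\mapsto C_j(E\uh s)$ of
$\Pow(K_j)\times Y_j$. This coloring is constant on some $T_j\times S_j$, where
$S_j\subseteq Y_j$ is huge in $K_j$ and $T_j$ splits along $S_j$. If $C_j$ has
a value $\ge u_j$, let $S_j=Y_j$.

\item Take a $u_j$-stack in $K_j$ witnessing that $S_j$ is huge. Let $K_{j+1}$
be one of its $u_j-1$ terms other than the first, chosen disjoint from $D_j$ if
$|D_j|<u_j-1$. Then $X_{j+1}=S_j\cap K_{j+1}$ is huge in $K_{j+1}$.
\end{enumerate}
The intervals $K_j$ are nested and their left endpoints strictly increase.
Hence
\[
  I=\{x\in M: x<u_j\text{ for some }j\in\omega\}
\]
is a cut which contains $e$ and lies below every $v_j$. The first term of the
stack in (3) contains a point of $S_j$, so $S_j$ meets $[u_j,u_{j+1})$. Since
$S_0\supseteq S_1\supseteq\cdots$, it follows that
\begin{equation}\label{eq:cofinal}
  S_j\cap I\text{ is unbounded in }I\text{ for every }j\in\omega.
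\end{equation}
We verify that $\mathfrak N=(I,\Cod(M/I))$ is the required model.

\medskip\noindent\emph{$\mathfrak N$ satisfies $\WKL$.}
Let $D$ be $M$-finite with $|D|\in I$. Choose $j$ such that $D_j=D$ and
$|D|<u_j-1$. Then $D$ misses $K_{j+1}$, so $D\cap I$ is bounded by
$u_{j+1}\in I$. Thus $I$ is semi-regular, and Fact \ref{fac:cut} applies. It
also shows that $I$ is closed under pairing, and that a binary string has its
code in $I$ exactly when its length is in $I$.

\medskip\noindent\emph{$\mathfrak N$ satisfies $\RT^2_2$ and $\TT^1$.}
A $k$-coloring in $\mathfrak N$, of pairs or of strings, has graph $G\cap I$
for some $M$-finite $G$. Extend it to all pairs or strings $x$ of $M$ by giving
$x$ the least color $c<k$ with $(x,c)\in G$, and color $0$ if there is none.
The restriction of this extension to $[K_0]^2$ or to $2^{<v_0}$ is $M$-finite.

It follows that an instance of $\RT^2_2$ in $\mathfrak N$ agrees with some
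$f_j$ on $[K_0\cap I]^2$. By (1) and \eqref{eq:cofinal}, $S_j\cap I$ is a
solution.

Likewise, an instance of $\TT^1$ in $\mathfrak N$ with $k\in I$ colors is the
restriction of some $C_j:2^{<v_0}\to k$, and we may choose $j$ with
$k\le u_j$. By (2), the $M$-finite set
\[
  H=\{E\uh s: E\in T_j,\ s\in S_j\}
\]
is $C_j$-homogeneous. By \eqref{eq:cofinal} and Definition \ref{def:split},
$H\cap I$ is nonempty and each of its members has two incompatible extensions
in $H\cap I$. Working in $\mathfrak N$, let $h(\emptyset)\in H\cap I$, and
recursively let $(h(\tau0),h(\tau1))$ be the least pair of incompatible
extensions of $h(\tau)$ in $H\cap I$. Then $h$ is an order embedding of the
full binary tree. Since $|h(\tau)|\ge|\tau|$, its range exists by
$\Delta^0_1$-comprehension, and is a solution.

\medskip\noindent\emph{The sentence fails in $\mathfrak N$.}
The part of $A$ below $v_0$ is $M$-finite, so $A\cap I\in\Cod(M/I)$. Given
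$y\in I$, use \eqref{eq:cofinal} to choose $w,w'\in S_0\cap I\subseteq B$ with
$y<w<w'$. By \eqref{eq:B}, some $z\in I$ satisfies $\neg R(A,e,y,z)$ in $\M$.
As $R$ is a bounded formula, $\neg R(A\cap I,e,y,z)$ holds in $\mathfrak N$.
Hence $\mathfrak N\models\forall y\,\exists z\,\neg R(A\cap I,e,y,z)$.
\end{proof}

The principle $P\Sigma_1$ is expressed by a $\Pi^0_3$-sentence which implies
the totality of the Ackermann function (Kreuzer and Yokoyama \cite{KrYo}), and
so is unprovable in $\RCA$. We thus recover the following consequence, noted in
\cite{CWY}.

\begin{corollary}
$P\Sigma_1$ is not a theorem of $\WKL+\RT^2_2+\TT^1$.
\end{corollary}

We close with two questions that the argument does not address. The second is
from \cite{CWY}.
\begin{enumerate}
\item Can $2n+1$ in Theorem \ref{thm:rectangle} be replaced by $n+c$ for a
constant $c$?
\item Is $\TT^1$ provable in $\RCA+\RT^2_2$?
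\end{enumerate}

\end{document}
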